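\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\git}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Adjunction on moduli of local systems]
{Adjunction on moduli of local systems\\ for surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

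\begin{abstract}
We give a short proof of Whang's theorem that the $\SL_2(\C)$-character
variety of a surface with arbitrary fixed boundary traces has a normal
projective compactification with trivial log canonical divisor. We apply the
adjunction formula to one hypersurface in a product of quadrics, and pass to
the quotient. We also deduce Whang's symmetry for counts of multicurves from
Stanley's reciprocity theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

\subsection{Main results}
Fix integers $g\geq0$ and $n\geq1$ with $3g+n-3>0$, and write $\Sigma_{g,n}$
for the compact oriented surface with genus $g$ and $n$ boundary components.
For $k\in\C^n$, the relative character variety $X_{g,n,k}$ is the
scheme-theoretic fiber over $k$ of the morphism
\[
\Hom(\pi_1(\Sigma_{g,n}),\SL_2)\git\SL_2\longrightarrow\C^n
\]
which records the traces along the boundary. The purpose of this paper is to
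give a simple proof of the following theorem.

\begin{theorem}[{Whang \cite[Theorem 1.1]{whang}}]\label{main}
For every $k\in\C^n$, there is a normal irreducible projective variety $Z$
containing $X_{g,n,k}$ as the complement of a reduced divisor $D$, such that
$K_Z+D\sim0$.
\end{theorem}

Here $\sim$ is linear equivalence of integral Weil divisors. The normality and
irreducibility of $X_{g,n,k}$ are part of the statement, and we prove them
along the way.

The theorem has a combinatorial companion. The group $\pi_1(\Sigma_{g,n})$ is
free on $m=2g+n-1$ standard generators: two for each handle, and one for each
boundary component except the last. Define the length of a closed curve to be
that of the cyclically reduced word representing it, and the length of a
multicurve to be the sum over its components. A multicurve, possibly empty, is
\emph{essential} if no component is contractible or parallel to the boundary.
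Let $c_{g,n}(r)$ count the isotopy classes of essential multicurves of length
$r$.

\begin{theorem}[{Whang \cite[Theorem 1.2]{whang}}]\label{main2}
The sum $Z_{g,n}(t)=\sum_{r\geq0}c_{g,n}(r)t^r$ is a rational function
invariant under $t\mapsto1/t$.
\end{theorem}

\subsection{Outline of proofs}
In Section \ref{sect:2}, we give each of the $m$ generators its own
homogenizing variable. A handle generator then ranges over a quadric in
$\P^4$, with canonical class $\Ocal(-3)$, and a boundary generator over a
quadric in $\P^3$, with canonical class $\Ocal(-2)$. One equation remains,
which fixes the last boundary trace. It has degree $2$ in each handle generator
and degree $1$ in each boundary generator. The hypersurface $Y$ that it defines
therefore has canonical class $\Ocal(-1,\dots,-1)$, which is minus the class of
the divisor at infinity.

In Section \ref{sect:3}, we descend this relation to $Z=Y\git\PGL_2$, using
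that the quotient map is a principal bundle outside codimension two in $Z$.
This proves Theorem \ref{main}, provided that $Y$ is normal and its divisor at
infinity is reduced. We check these two points in Section \ref{sect:4}. The
check is short because only one generator degenerates at a general point at
infinity, and there the equation says that a certain line is an eigenline of a
certain matrix. Section \ref{sect:5}, which is independent of the others,
proves Theorem \ref{main2}.

\subsection{Example}
Suppose that $3g+n-3=1$, so that $(g,n)$ is $(1,1)$ or $(0,4)$. By the
classical formulas of Fricke and Vogt (see \cite{goldman2}), $X_{g,n,k}$ is the
part $t\neq0$ of a cubic surface $Z\subset\P^3$ of the form
\[
xyz+t(x^2+y^2+z^2)+t^2(c_1x+c_2y+c_3z)+c_4t^3=0.
\]
On the plane $t=0$, the partial derivatives are $yz$, $xz$, $xy$ and
$x^2+y^2+z^2$, which have no common zero. The singular locus of $Z$ thus misses
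a plane, and is finite. Hence $Z$ is normal, and irreducible since it is
connected. The plane section $D=\{t=xyz=0\}$ is reduced, and $K_Z\sim-D$ by
adjunction.

This well-known argument proves Theorem \ref{main} in these two cases. In
Sections \ref{sect:2}--\ref{sect:4} we assume that $3g+n-3\geq2$, which implies
\begin{equation}\label{range}
2g+n\geq4\quad\text{and}\quad4g+n\geq5.
\end{equation}

\subsection{Remarks}
The proof in \cite{whang} uses the filtration by word length, which amounts to
one homogenizing variable shared by all the generators. The canonical module is
found through theorems of Hochster--Roberts, Le Bruyn and Stanley, and converted
into a divisor through those of Demazure and Watanabe. All the matrices
degenerate together at infinity, and normality requires a long case analysis.

Two later proofs start from ideal triangulations. Arg\"uz and Bousseau
\cite{ab} degenerate the compactification of Farajzadeh-Tehrani and Frohman
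\cite{ff} to a union of toric varieties. Their criterion takes as input the
normality of $X_{g,n,k}$, the structure of a graded skein algebra, and the fact
that a certain complex is a sphere. Su \cite{su} treats general reductive
groups, and reaches arbitrary $k$ by combining a toric degeneration with a
normality theorem for multiplicative quiver varieties. Both papers prove more
than Theorem \ref{main}; in particular, their pairs are log canonical, which we
do not claim for ours. Our proof uses no filtration, degeneration or Hilbert
series. Beyond the example above, its inputs are adjunction, Serre's criterion,
the connectedness of ample divisors, and basic geometric invariant theory.

The construction we use is not new in genus zero. There it is the
compactification of Komyo \cite[Section 4]{komyo}, who follows Martin
\cite{martin}, and Lemma \ref{stable} is his stability computation with weights
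added. Also in genus zero, for $k_1,\dots,k_{n-1}\neq\pm2$, it is shown in
\cite{ff} that this compactification is a hypersurface linearly equivalent to
the boundary in a quotient of $(\P^1)^{2n-2}$. Quotients of products of
compactified groups appear for full character varieties in \cite{manon} and
\cite{blr}. Lemma \ref{crit} is a version of a computation of Goldman
\cite{goldman}. The observation behind Section \ref{sect:5}, that the boundary
curves pass once through each corner of a triangulation, is also central to
\cite{su}. Our contribution is to show that the quadric construction yields
Theorem \ref{main} directly, in every genus and for all traces.

\subsection{Conventions}
We work over $\C$, and keep much of the notation of \cite{whang}. Thus $\M$ is
the space of $2\times2$ matrices, $x^*=\tr(x)\one-x$ is the adjugate of $x$, and
$\langle x,y\rangle=xyx^*y^*$. The zero matrix counts as scalar. The surface
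$\SL_{2,\kappa}\subset\SL_2$ of matrices with trace $\kappa$ consists of one
conjugacy class of dimension $2$, together with one scalar matrix if
$\kappa=\pm2$. The group $G=\PGL_2$ acts on tuples of matrices by simultaneous
conjugation. A tuple is \emph{irreducible} if its members have no common
eigenline; by Schur's lemma, its stabilizer in $G$ is then trivial.

\section{Quadric compactifications}\label{sect:2}

This section sets up the compactification. We describe the quadrics in Section
\ref{sect:2.1}, the hypersurface $Y$ in Section \ref{sect:2.2}, and its quotient
in Section \ref{sect:2.3}.

\subsection{Quadrics}\label{sect:2.1}
The closures of $\SL_2$ and $\SL_{2,\kappa}$ in $\P(\M\oplus\C)=\P^4$ are
\[
Q=\{[x:t]:\det x=t^2\}\quad\text{and}\quad
Q(\kappa)=Q\cap\{\tr x=\kappa t\}.
\]
The quadric $Q$ is smooth. In terms of the traceless part $x_0$ of $x$, the
surface $Q(\kappa)$ is the quadric $\det x_0=(1-\kappa^2/4)t^2$ in $\P^3$. It is
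normal and irreducible, and is smooth away from the scalar matrix that it
contains when $\kappa=\pm2$.

For $u,v\in\C^2$, let $x_{u,v}$ be the matrix of the map $z\mapsto\det(v,z)u$.
Then $\tr x_{u,v}=\det(v,u)$ and $x_{u,v}^*=-x_{v,u}$. The map
$(u,v)\mapsto[x_{u,v}:0]$ identifies $\P^1\times\P^1$ with the hyperplane
section $\partial Q=\{t=0\}$ of $Q$. It identifies the diagonal, where $x_{u,v}$
is nilpotent, with the hyperplane section $\partial Q(\kappa)=\{t=0\}$ of
$Q(\kappa)$. For any $M\in\M$, we have
\begin{equation}\label{rankone}
\tr(x_{u,u}M)=\det(u,Mu),\qquad
x_{u,v}\,M\,x_{u,v}^*=-\det(v,Mv)\,x_{u,u}.
\end{equation}

\subsection{Representation varieties}\label{sect:2.2}
Put $(Q_i,d_i)=(Q,2)$ for $1\leq i\leq2g$, and $(Q_i,d_i)=(Q(k_{i-2g}),1)$ for
$2g<i\leq m$. Let
\[
P=Q_1\times\dots\times Q_m,\qquad P_i=\prod_{j\neq i}Q_j,\qquad
H_i=\partial Q_i\times P_i\subset P,
\]
and write $[x_i:t_i]$ for the coordinates on $Q_i$. Consider the word
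\[
w=\langle x_1,x_2\rangle\dotsm\langle x_{2g-1},x_{2g}\rangle\,
x_{2g+1}\dotsm x_m.
\]
We call its $g+n-1$ displayed factors the \emph{blocks} of $w$. The expressions
\[
s=t_1^{d_1}\dotsm t_m^{d_m}\quad\text{and}\quad F=\tr w-k_ns
\]
are $G$-invariant sections of the very ample line bundle
$L=\Ocal(d_1,\dots,d_m)$ on $P$. Let $Y\subset P$ be the zero scheme of $F$, and
let $R=Y\cap\{s\neq0\}$.

On $\{s\neq0\}$ we normalize $t_i=1$, and then $w^{-1}$ is the monodromy along
the last boundary component. Thus $R$ is the scheme of representations with
boundary traces $k$. Since $G$ is reductive, taking invariants commutes with
dividing by an ideal generated by invariants. Hence $R\git G=X_{g,n,k}$.

\subsection{Quotients}\label{sect:2.3}
Our compactification is
\[
Z=Y\git G=\Proj\bigoplus_{r\geq0}H^0(Y,L^r)^G.
\]
Let $q:Y^{ss}\to Z$ be the quotient map. We use the following standard results,
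which hold for any projective $G$-variety with an ample linearized line bundle
and a nonzero invariant section $s$. See \cite[Chapter 1]{mfk} for (1), and
\cite{luna} for (2).

\begin{fact}\label{git}
Suppose that $Y$ is normal and irreducible, and that $s\neq0$ on $Y$.
\begin{enumerate}
\item[\textup{(1)}] $Z$ is a normal irreducible projective variety, and $q$ is
surjective. The zero set of $s$ in $Z$ has pure codimension one. Its complement
is the affine quotient of $Y\cap\{s\neq0\}$, and has this set as its preimage.
\item[\textup{(2)}] The set $U$ of smooth stable points of $Y$ with trivial
stabilizer is open. Its image $V=q(U)$ is smooth and open in $Z$, and $q:U\to V$
is a principal $G$-bundle.
\end{enumerate}
\end{fact}

\begin{lemma}\label{stable}
A point of $Y$ is stable if, for every line $\ell\subset\C^2$,
\begin{equation}\label{hm}
\sum_{i:\ x_i\ell\not\subset\ell}d_i\ >\ \sum_{i:\ x_i\textup{ nilpotent}}d_i.
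\end{equation}
\end{lemma}

\begin{proof}
By the Hilbert--Mumford criterion \cite[Theorem 2.1]{mfk}, it suffices to show
that the vector $\bigotimes_i(x_i,t_i)^{\otimes d_i}$ has a component of negative
weight for each nontrivial one-parameter subgroup of $G$. In a suitable basis,
the subgroup is $\lambda\mapsto\diag(\lambda^e,1)$ with $e>0$. Let $\ell$ be the
first coordinate line. The lowest weight occurring in $(x_i,t_i)$ is $-e$ if
$x_i\ell\not\subset\ell$. It is always at most $e$, and it is at most $0$ unless
$x_i$ is nilpotent. Lowest weights add in tensor products, so \eqref{hm} makes
the total negative.
\end{proof}

\section{Log Calabi-Yau property}\label{sect:3}

Here we deduce Theorem \ref{main} from the following proposition, whose proof
occupies Section \ref{sect:4}.

\begin{proposition}\label{sing}
We have the following.
\begin{enumerate}
\item[\textup{(1)}] $Y$ is a normal irreducible hypersurface in $P$.
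\item[\textup{(2)}] Each $Y\cap H_i$ is a reduced divisor on $Y$, and each of its
components dominates $P_i$. If $i\leq2g$, then $x_i$ is not nilpotent at a general
point of any of these components.
\end{enumerate}
\end{proposition}

\subsection{Adjunction}
By part (2), no component of $Y\cap H_i$ lies in $H_j$ for $j\neq i$. Thus
$B=\sum_iH_i|_Y$ is the reduced divisor with support $Y\setminus R$. Now $Y$ is
the complete intersection in $(\P^4)^{2g}\times(\P^3)^{n-1}$ of the $m$ quadrics
and $F$. By adjunction, its canonical bundle has degree $-5+2+2=-1$ in each
factor $\P^4$, and $-4+2+1=-1$ in each factor $\P^3$. In other words,
\begin{equation}\label{upstairs}
K_Y+B\sim0.
\end{equation}

\subsection{Descent}
Let $U\to V$ be the principal bundle of Fact \ref{git}.

\begin{lemma}\label{big}
The complement of $V$ in $Z$ has codimension at least two.
\end{lemma}

\begin{proof}
An irreducible tuple in $R$ satisfies \eqref{hm}, the right side being zero. It
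therefore lies in $U$ if it is a smooth point of $Y$.

Next, consider a general point of a component of $Y\cap H_i$. It is smooth,
since $Y$ is normal. Its image in $P_i$ is general, so the $m-1\geq2$ matrices
$x_j$ with $j\neq i$ are invertible, and no two of them share an eigenline. In
particular the stabilizer is trivial, and the left side of \eqref{hm} is
positive. If $i\leq2g$, the right side is $0$. If $i>2g$, the right side is $1$
and the left side is at least $2$: either $g\geq1$ and one of $x_1,x_2$ moves
$\ell$, or $g=0$ and at least $m-2\geq2$ of the $x_j$ move $\ell$. Thus $U$ meets
every component of $B$. As $R$ is affine, $B$ is nonempty. So $U$ is nonempty,
and
\[
\dim Z=\dim Y-3=6g+2n-6\geq2g+2
\]
by \eqref{range}.

Now let $E\subset Z$ be a prime divisor. Near its generic point, $E$ is defined
by one equation. Since $q$ is surjective, it follows that some prime divisor
$E'\subset Y^{ss}$ dominates $E$. It suffices to show that $E'$ meets $U$, and we
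have just done so if $E'\subset B$. Otherwise, a general point of $E'$ is a smooth
point of $R$, and we need only show that it is an irreducible tuple. A reducible
tuple in $R$ has a diagonal tuple in its orbit closure. The diagonal tuples in
$R$ form a set of dimension at most $2g$, since $\SL_{2,\kappa}$ contains at most
two diagonal matrices. Hence the image in $Z$ of the reducible tuples has
dimension at most $2g<\dim E$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{sing} and Fact \ref{git}, $Z$ is a normal irreducible
projective variety, and $X_{g,n,k}=R\git G$ is the complement of a reduced divisor
$D$. The morphism $q:U\to V$ is smooth, so $q^*(D|_V)$ is reduced and equals
$B|_U$. The relative tangent bundle of $U\to V$ is trivialized by the Lie algebra
of $G$, so $q^*\omega_V\simeq\omega_U$. Therefore
\[
q^*(\omega_V(D))\simeq\omega_U(B),
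\]
and this line bundle has a nowhere vanishing section by \eqref{upstairs}.

On each fiber of $q$, the section is a nowhere vanishing function on $G$ with
values in a fixed line. Such a function is constant, because $G$ is generated by
subgroups isomorphic to the additive group. The section is thus $G$-invariant,
and descends to a trivialization of $\omega_V(D)$. By Lemma \ref{big}, we
conclude that $K_Z+D\sim0$.
\end{proof}

\section{Analysis of singularities}\label{sect:4}

It remains to prove Proposition \ref{sing}. Sections \ref{sect:4.1} and
\ref{sect:4.2} concern the affine part of $Y$, and Section \ref{sect:4.3} the part
at infinity. We shall need the word $w$ both as it stands and with one boundary
generator deleted. So, for $r\geq0$ and arbitrary $\kappa_1,\dots,\kappa_r\in\C$,
let
\[
A=\SL_2^{2g}\times\SL_{2,\kappa_1}\times\dots\times\SL_{2,\kappa_r},
\]
and let $w:A\to\SL_2$ be the product of the $g$ commutators and the $r$ remaining
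matrices, as before. A \emph{stratum} of $A$ is obtained by fixing the conjugacy
classes of the last $r$ matrices. There are finitely many strata, all smooth. One
is open, and the others have codimension at least $2$. Let $N\subset A$ be the
closed set of tuples whose members all commute with some common nonzero
$\xi\in\slt$.

\subsection{Critical points}\label{sect:4.1}

\begin{lemma}\label{crit}
The restriction of $w$ to any stratum is a submersion outside $N$.
\end{lemma}

\begin{proof}
At a critical point, there is a nonzero $\xi\in\slt$ with
$\tr(\xi\dot ww^{-1})=0$ for every first-order variation within the stratum.
Suppose that $w=\alpha z\beta$, and that for each $\eta\in\slt$ some variation
fixes $\alpha$ and $\beta$ and conjugates $z$ by $h=\one+\varepsilon\eta$. Then
$\dot ww^{-1}=\alpha(\eta-z\eta z^{-1})\alpha^{-1}$. Since $\eta$ is arbitrary and
the trace form is nondegenerate, $\xi$ commutes with $\alpha z\alpha^{-1}$.

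Conjugating all the letters of one block is such a variation. Working from left
to right, we find that $\xi$ commutes with every block. Now consider a block
$xyx^{-1}y^{-1}$. The variation $x\mapsto hx$ conjugates the subword $xyx^{-1}$, so
$\xi$ commutes with $xyx^{-1}$, and hence with $y$. The variation $y\mapsto hy$
conjugates the subword $yx^{-1}y^{-1}$, so $\xi$ commutes with
$x(yx^{-1}y^{-1})x^{-1}$, and hence with $x$. Thus the point lies in $N$.
\end{proof}

\subsection{Dimension estimates}\label{sect:4.2}

\begin{lemma}\label{dim}
Under the assumption \eqref{range}, we have the following.
\begin{enumerate}
\item[\textup{(1)}] If $r=n-1$, the scheme $\{\tr w=k_n\}$ is a hypersurface whose
singular locus has codimension at least $3$ in $A$.
\item[\textup{(2)}] If $r=n-2$, then $\tr w$ is nonconstant and $w^{-1}(\pm\one)$ has
codimension at least $2$ in $A$.
\end{enumerate}
\end{lemma}

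\begin{proof}
Up to scale, the semisimple $\xi\neq0$ form a family of dimension $2$, and the
nilpotent ones a family of dimension $1$. The centralizer of $\xi$ in $\SL_2$ has
dimension $1$, and in the semisimple case it has finitely many elements of given
trace. Hence $\dim N\leq\max(2+2g,\,1+2g+r)$. As $\dim A=6g+2r$, we get
\[
\codim N\geq\min(4g+2r-2,\ 4g+r-1).
\]
By \eqref{range}, this is at least $3$ in case (1) and at least $2$ in case (2). So
we may discard $N$ in both cases.

By Lemma \ref{crit}, $w$ is now a submersion on each stratum. Within each stratum,
the level sets of $\tr w$ thus have codimension at least $1$, and
$w^{-1}(\pm\one)$ has codimension at least $3$. This proves (2). For (1), it lets us
discard $w^{-1}(\pm\one)$ and the strata which are not open. At the remaining
points $A$ is smooth and $\tr w$ is a submersion, because $\tr:\SL_2\to\C$ is a
submersion away from $\pm\one$.
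\end{proof}

\subsection{Points at infinity}\label{sect:4.3}
Fix $i$. Write $w=\alpha b\beta$, where $b$ is the block containing $x_i$, and put
$W=\beta\alpha$. On $H_i=\partial Q_i\times P_i$ we have $F=\tr(bW)$, so
\eqref{rankone} gives
\begin{equation}\label{infinity}
F|_{H_i}=
\begin{cases}
\det(u,Wu)&\text{if $i>2g$,}\\
-\det(v,Mv)\det(u,M'u)&\text{if $i\leq2g$.}
\end{cases}
\end{equation}
Here $(M,M')=(y,y^*W)$ if $b=\langle x_i,y\rangle$, and $(M,M')=(y^*,Wy)$ if
$b=\langle y,x_i\rangle$. Let $T$ stand for $W$ when $i>2g$, and for either of $M$
and $M'$ when $i\leq2g$. It is a matrix of multihomogeneous forms on $P_i$.

\begin{lemma}\label{eigen}
The matrix $T$ has distinct eigenvalues at a general point of $P_i$, and the locus
where it is scalar has codimension at least $2$ in $P_i$.
\end{lemma}

\begin{proof}
We first work on the affine part of $P_i$, where all $t_j=1$. If $i>2g$, then $W$ is
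conjugate to $\alpha\beta$, and both claims follow from Lemma \ref{dim}(2). If
$i\leq2g$, they hold because $y\mapsto T$ is an automorphism of the variety $\SL_2$
when the other letters are fixed.

It remains to find, on each irreducible divisor $\{t_j=0\}$ of $P_i$, one point
where $T$ is not scalar. If $T$ does not involve $x_j$, then $T$ is $y$ or $y^*$, and
we take $y$ nonscalar. Otherwise, at a general point of the divisor, $T$ is a
product of invertible matrices and one factor $x_j$, $x_j^*$ or $x_jzx_j^*$, where $z$
is the other letter in the block of $x_j$ or its adjugate. By \eqref{rankone}, this
factor has rank one. So $T$ has rank one, and is not scalar.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sing}]
The zeros of the binary quadratic form $\det(u,Tu)$ are the eigenlines of $T$. The
form vanishes identically only if $T$ is scalar, and it has two simple zeros if $T$
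has distinct eigenvalues. By \eqref{infinity} and Lemma \ref{eigen}, $F$ is therefore
not identically zero on $H_i$. So $Y$ is a hypersurface in $P$, and $Y\cap H_i$ has
pure codimension one both in $H_i$ and in $Y$.

A component of $Y\cap H_i$ which does not dominate $P_i$ must, for reasons of
dimension, be $\partial Q_i\times E$ for a prime divisor $E\subset P_i$. One of the
matrices $T$ would then be scalar along $E$, contrary to Lemma \ref{eigen}. Hence
every component dominates $P_i$.

Over a general point of $P_i$, the form \eqref{infinity} cuts out two reduced points
of $\P^1$ if $i>2g$. If $i\leq2g$, it cuts out four reduced lines of
$\P^1\times\P^1$, two from each ruling. None of these lines is the diagonal, which
gives the assertion about nilpotency. In both cases, at a general point of each
component of $Y\cap H_i$, the variety $P$ is smooth and the derivative of $F$ along
$\partial Q_i$ is nonzero. At such a point $Y$ is smooth and meets $H_i$
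transversally.

Together with Lemma \ref{dim}(1), this shows that the singular locus of $Y$ has
codimension at least $2$ in $Y$. Being a complete intersection, $Y$ is normal by
Serre's criterion \cite[II.8.23]{hartshorne}, and transversality shows that the
divisors $Y\cap H_i$ are reduced. Finally, an ample divisor on a normal projective
variety of dimension at least $2$ is connected \cite[III.7.9]{hartshorne}. Thus $Y$
is connected, and so irreducible.
\end{proof}

\section{Curves on surfaces}\label{sect:5}

We close with the proof of Theorem \ref{main2}, for all $(g,n)$ with $3g+n-3>0$.
Section \ref{sect:5.1} encodes multicurves as solutions of linear equations, and
Section \ref{sect:5.2} counts them.

\subsection{Normal coordinates}\label{sect:5.1}
Regard the boundary components as punctures. The standard generators form a rose
onto which the surface retracts, and the dual arcs $e_1,\dots,e_m$ cut the surface
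into an ideal $2m$-gon. Adding $2m-3$ diagonals gives an ideal triangulation with
$3m-3$ edges. A multicurve is \emph{normal} if it meets each triangle in arcs
joining distinct sides. Record the number of arcs cutting off each corner. These
numbers satisfy one linear \emph{matching equation} for each edge, which says that
equally many arcs reach it from its two sides.

It is classical that this gives a bijection between the isotopy classes of
multicurves without contractible components and the set $\Lambda$ of nonnegative
integer solutions (see for instance \cite[Section 2.3]{ff}). The space of real
solutions has dimension $3m-3$, since the three corner numbers of a triangle and
its three side numbers are related by an invertible linear map. The union of the
$n$ boundary curves corresponds to the solution $\delta=(1,\dots,1)$.

A normal arc in the polygon follows a path without backtracking in the dual tree.
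It cannot close up, and it cannot leave by the side through which it entered. The
crossings of a normal curve with $e_1,\dots,e_m$ therefore spell a nonempty
cyclically reduced word. Hence length is the total number of these crossings. This
is a linear function $l$ on $\Lambda$, positive away from $0$.

\subsection{Proof of Theorem \ref{main2}}\label{sect:5.2}
We use Stanley's reciprocity theorem \cite[Theorems 4.5.11 and 4.5.14]{stanley}.

\begin{fact}
Suppose that a homogeneous linear system with integer coefficients has a solution
space of dimension $d$ and has a positive solution. Let $f(z)$ and $f^+(z)$ be the
sums of the monomials $z^\lambda$ over its nonnegative and its positive integer
solutions $\lambda$. Then both are rational functions, whose denominators are
products of terms $1-z^\lambda$ for nonzero nonnegative solutions $\lambda$, and
$f(1/z)=(-1)^df^+(z)$.
\end{fact}

The positive elements of $\Lambda$ are exactly those of $\delta+\Lambda$. Substituting
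$t^{l(\lambda)}$ for $z^\lambda$, we find that
$h(t)=\sum_{\lambda\in\Lambda}t^{l(\lambda)}$ is rational, with
\[
h(1/t)=(-1)^{3m-3}\,t^{l_1+\dots+l_n}\,h(t),
\]
where $l_1,\dots,l_n$ are the lengths of the boundary curves. Each multicurve counted
by $h$ is uniquely the union of an essential multicurve and some copies of the
boundary curves. So $Z_{g,n}(t)=h(t)\prod_{j=1}^n(1-t^{l_j})$, and
\[
Z_{g,n}(1/t)=(-1)^{3m-3+n}Z_{g,n}(t)=Z_{g,n}(t),
\]
since $3m-3+n=6g+4n-6$ is even. \qed

\end{document}
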